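\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof that the fundamental gap vanishes]
{A short proof of the vanishing of the fundamental gap of convex domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for all $n\geq 2$, that $\Ho^n$ contains convex domains of any prescribed diameter whose Dirichlet fundamental gap is arbitrarily small. It uses four Rayleigh quotient estimates and no decay estimate for eigenfunctions.
\end{abstract}

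\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\Ho^n$, and let $\lambda_1(\Omega)<\lambda_2(\Omega)\leq\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $\Omega$. This note concerns the \emph{fundamental gap}
\[
\lambda_2(\Omega)-\lambda_1(\Omega)
\]
when $\Omega$ is geodesically convex.

A convex domain of diameter $D$ has gap at least $3\pi^2/D^2$ if it lies in $\R^n$, by the theorem of Andrews and Clutterbuck \cite{AC}, or in $\mathbb S^n$, by work of Dai, He, Seto, Wang and Wei \cite{SWW,HW,DSW}. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler found that this bound fails in $\Ho^2$ \cite{BCNSWW1}. They went on to show that in hyperbolic space the diameter gives no positive lower bound at all.

\begin{theorem}[{\cite[Theorem 1.1]{BCNSWW2}}]\label{thm:main}
Let $n\geq2$, $D>0$ and $\ve>0$. Then $\Ho^n$ contains a convex domain $\Omega$ of diameter $D$ with
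\[
\lambda_2(\Omega)-\lambda_1(\Omega)<\frac{\ve\pi^2}{D^2}.
\]
\end{theorem}

The proof in \cite{BCNSWW2} separates variables on domains like those of Shih \cite{Shih}, finds the asymptotics of $\lambda_1$, and uses Sturm comparison to show that the first eigenfunction and its derivative are exponentially small in a neck. A further computation treats $n\geq3$. Khan and Nguyen \cite{KN} extended the theorem to variable negative curvature. They too prove exponential decay in a neck, by a differential inequality for integrals over slices and a gradient estimate.

Our purpose is to prove Theorem \ref{thm:main} without estimating the eigenfunction. In place of that step we use an inequality between eigenvalues: if $\Omega$ is symmetric about a hyperplane and $N$ is the part of $\Omega$ within distance $a$ of the hyperplane, then
\begin{equation}\label{eq:product}
\big(\lambda_2(\Omega)-\lambda_1(\Omega)\big)\big(\lambda_1(N)-\lambda_1(\Omega)\big)\leq\Big(\frac{\pi}{2a}\Big)^4 .
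\end{equation}
Crude bounds on two \emph{first} eigenvalues then suffice, in all dimensions at once.

Several ingredients come from earlier work. The idea of a convex domain with a neck, and that of multiplying the first eigenfunction by an odd cutoff, are from \cite{BCNSWW2}. The Poincar\'e inequality on slices and a test function placed near one end both appear in \cite{KN}. Tubes over a small ball in a hypersurface are used by J\"ackel \cite{Jackel}, following \cite{CJN}, for a question about convex potentials. The identity \eqref{eq:ground} behind \eqref{eq:product} is the classical ground state representation, a standard tool for gaps \cite{KS}, and a pair of cutoffs whose squares sum to one is familiar from IMS localization \cite[Chapter 3]{CFKS}. What we add is the observation that the estimates for a sine and a cosine cutoff can be multiplied, so that the eigenfunction cancels. Beyond the variational characterization of eigenvalues and the simplicity of $\lambda_1$, the proof assumes no result from spectral theory.

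Section \ref{sec:domain} describes the domain and Section \ref{sec:sketch} the plan. We bound the two first eigenvalues in Section \ref{sec:first}, and prove \eqref{eq:product} and the theorem in Section \ref{sec:gap}. Section \ref{sec:heuristic} comments on the role of curvature.

\section{The domain}\label{sec:domain}

We use the hyperboloid model $\Ho^n=\{x\in\R^{n+1}: x_0=(1+x_1^2+\dots+x_n^2)^{1/2}\}$, with the hyperplane $\Ho^{n-1}=\Ho^n\cap\{x_n=0\}$. Writing $x=(y\cosh t,\sinh t)$ with $t\in\R$ and $y\in\Ho^{n-1}$ identifies $\Ho^n$ with $\R\times\Ho^{n-1}$ and gives
\begin{equation}\label{eq:metric}
g=dt^2+\cosh^2 t\;g_{\Ho^{n-1}} .
\end{equation}
Thus $t$ is the signed distance to $\Ho^{n-1}$, and the reflection $t\mapsto -t$ is an isometry.

Fix $D>0$ and put $a=D/8$. For $0<\delta\leq a$, let $B_\delta$ be the open ball of radius $\delta$ in $\Ho^{n-1}$ about $o=(1,0,\dots,0)$; for $n=2$ it is an interval. Our domain and its \emph{neck} are
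\[
\Omega_\delta=\big\{(t,y)\in\R\times B_\delta:\ \dist\big((t,y),(0,o)\big)<D/2\big\},
\qquad N_\delta=\Omega_\delta\cap\{|t|<a\}.
\]
Both are invariant under $t\mapsto-t$ (see Figure \ref{fig:domain}).

\begin{figure}[htbp]
\begin{tikzpicture}[scale=2.3]
\begin{scope}
\clip (-1,-0.149) rectangle (1,0.149);
\fill[blue!15] (0,0) circle (0.834);
\fill[blue!40] (0,0) ellipse (0.291 and 1);
\end{scope}
\draw[thick] (0,0) circle (1);
\draw[dashed] (0,0) circle (0.834);
\draw[dashed] (-0.989,0.149)--(0.989,0.149);
\draw[dashed] (-0.989,-0.149)--(0.989,-0.149);
\node at (0,0) {$N_\delta$};
\end{tikzpicture}
\caption{In the Klein model, $\Omega_\delta$ (shaded) is the intersection of a round ball and a round cylinder.}
\label{fig:domain}
\end{figure}

\begin{lemma}\label{lem:domain}
The domain $\Omega_\delta$ is convex, has diameter $D$, and contains $(2a,3a)\times B_\delta$.
\end{lemma}

\begin{proof}
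In the Klein coordinates $z_i=x_i/x_0$ geodesics are straight lines, and $\Omega_\delta$ is the convex set
\[
\big\{z_1^2+\dots+z_{n-1}^2<\tanh^2\delta\big\}\cap\big\{z_1^2+\dots+z_n^2<\tanh^2(D/2)\big\}.
\]
It lies in a ball of radius $D/2$ and contains the geodesic segment $(-D/2,D/2)\times\{o\}$, so its diameter is $D$. Finally, a point $(t,y)\in(2a,3a)\times B_\delta$ has distance at most $t+\dist(y,o)<4a=D/2$ from $(0,o)$.
\end{proof}

\section{Sketch of the proof of Theorem \ref{thm:main}}\label{sec:sketch}

We keep $D$, and hence $a$, fixed and let $\delta\to0$. By \eqref{eq:metric}, the slices of the tube $\R\times B_\delta$ are wider for $2a<t<3a$ than for $|t|<a$, by a factor independent of $\delta$. This forces $\lambda_1(N_\delta)-\lambda_1(\Omega_\delta)\to\infty$, and then \eqref{eq:product} forces the gap to zero. All the bounds come from the Rayleigh quotient
\[
R[v]=\frac{\int|\nabla v|^2}{\int v^2},
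\]
whose minimum over $H^1_0(\Omega)$ is $\lambda_1(\Omega)$, and whose minimum over the orthogonal complement of the first eigenfunction is $\lambda_2(\Omega)$.

\section{The first eigenvalue}\label{sec:first}

Let $\mu=\mu(\delta)$ be the first Dirichlet eigenvalue of $B_\delta\subset\Ho^{n-1}$, with eigenfunction $\phi$. In normal coordinates on $B_a$ the metric is comparable to the Euclidean one, so $\mu\geq c\,\delta^{-2}$ with $c=c(n,D)>0$.

\begin{lemma}\label{lem:first}
There is a constant $C=C(n,D)$ such that, for all $\delta\in(0,a]$,
\[
\lambda_1(N_\delta)\geq\frac{\mu}{\cosh^2a}
\qquad\text{and}\qquad
\lambda_1(\Omega_\delta)\leq\frac{\mu}{\cosh^2 2a}+C.
\]
In particular, $\lambda_1(N_\delta)-\lambda_1(\Omega_\delta)\to\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, the volume element is $\cosh^{n-1}t\,dt\,dy$ and
\[
|\nabla v|^2=(\partial_tv)^2+\frac{|\nabla_yv|^2}{\cosh^2t}.
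\]
If $v\in C_c^\infty(N_\delta)$, then $\int_{B_\delta}|\nabla_yv|^2\,dy\geq\mu\int_{B_\delta}v^2\,dy$ for each $t$. Since $|t|<a$ on $N_\delta$, integrating in $t$ gives the first bound.

For the second, fix a nonzero $f\in C_c^\infty((2a,3a))$. By Lemma \ref{lem:domain}, $f(t)\phi(y)$ belongs to $H^1_0(\Omega_\delta)$, so
\[
\lambda_1(\Omega_\delta)\leq R[f\phi]\leq\frac{\mu}{\cosh^22a}+\frac{\int (f')^2\cosh^{n-1}t\,dt}{\int f^2\cosh^{n-1}t\,dt}.
\]
The last term does not depend on $\delta$.
\end{proof}

\section{Estimating the gap}\label{sec:gap}

\begin{prop}\label{prop:product}
Let $\Omega\subset\Ho^n$ be a bounded domain invariant under $t\mapsto-t$, let $a>0$, and let $N=\Omega\cap\{|t|<a\}$. Then \eqref{eq:product} holds.
\end{prop}

\begin{proof}
Write $\lambda_i=\lambda_i(\Omega)$, and let $u>0$ be a first eigenfunction of $\Omega$. It is even in $t$ because $\lambda_1$ is simple. For Lipschitz $\psi$ we have $|\nabla(\psi u)|^2=\langle\nabla u,\nabla(\psi^2u)\rangle+u^2|\nabla\psi|^2$, so testing $-\Delta u=\lambda_1u$ against $\psi^2u$ gives
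\begin{equation}\label{eq:ground}
R[\psi u]-\lambda_1=\frac{\int_\Omega u^2|\nabla\psi|^2}{\int_\Omega u^2\psi^2}
\qquad\text{whenever }\psi u\not\equiv0 .
\end{equation}
Put $k=\pi/(2a)$. Let $\theta=kt$ for $|t|\leq a$ and $\theta=\pm\pi/2$ for $\pm t\geq a$, so that $|\nabla\theta|\leq k$.

The function $u\sin\theta$ is odd in $t$, hence orthogonal to $u$, so $\lambda_2\leq R[u\sin\theta]$. The function $u\cos\theta$ lies in $H^1_0(N)$, because $\cos\theta$ is Lipschitz and vanishes for $|t|\geq a$, so $\lambda_1(N)\leq R[u\cos\theta]$. By \eqref{eq:ground},
\[
\lambda_2-\lambda_1\leq k^2\,\frac{\int_\Omega u^2\cos^2\theta}{\int_\Omega u^2\sin^2\theta}
\qquad\text{and}\qquad
\lambda_1(N)-\lambda_1\leq k^2\,\frac{\int_\Omega u^2\sin^2\theta}{\int_\Omega u^2\cos^2\theta}.
\]
Both left-hand sides are nonnegative, the second because $N\subset\Omega$. Multiplying the two inequalities gives \eqref{eq:product}.
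\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:domain}, each $\Omega_\delta$ is convex with diameter $D$. By Proposition \ref{prop:product} and Lemma \ref{lem:first},
\[
\lambda_2(\Omega_\delta)-\lambda_1(\Omega_\delta)\leq\frac{(4\pi/D)^4}{\lambda_1(N_\delta)-\lambda_1(\Omega_\delta)}\longrightarrow0
\qquad\text{as }\delta\to0 .
\]
Take $\Omega=\Omega_\delta$ with $\delta$ small enough.
\end{proof}

\section{Heuristic remarks}\label{sec:heuristic}

Nothing in this section is needed for the proof. The tube $\R\times B_\delta$ behaves like a one-dimensional Schr\"odinger operator with potential $\mu/\cosh^2t$. On $(-D/2,D/2)$ this is a double well, and the difference $\lambda_1(N_\delta)-\lambda_1(\Omega_\delta)$ measures the barrier between the two ends. In $\R^n$ and $\mathbb S^n$ the factor $\cosh t$ in \eqref{eq:metric} becomes $1$ and $\cos t$, and there is no barrier. So the sign of the curvature enters the estimates through the inequality $\cosh a<\cosh 2a$.

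Our argument bounds the gap by $O(\delta^2)$ for fixed $n$ and $D$. It does not give the exponential decay of the eigenfunction obtained in \cite{BCNSWW2,KN}, which is finer information than Theorem \ref{thm:main} requires.

\end{document}
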